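\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\uD}{\underline{\Delta}}
\newcommand{\uS}{\underline{S}}
\newcommand{\Uosp}{U_q^{(N)}(osp(1|2n))}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
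\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\avg}{avg}

\title{Quantum $osp(1|2n)$ at All Roots of Unity and the Comparison of\\ Hennings and Reshetikhin--Turaev Invariants of Three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blumen obtained invariants of closed $3$-manifolds from the quantum superalgebra $\Uosp$ when the order $N$ of $q$ is twice an odd number. Here every $N\geq 3$ is treated. The integral of this algebra is shown to give a Hennings invariant $\cH$, of closed $3$-manifolds if $4\nmid N$ and of closed spin $3$-manifolds if $4\mid N$. Whenever the truncated Weyl alcove is non-empty there is also a Reshetikhin--Turaev invariant $\cF$, extending Blumen's.

It is proved that $\cH(M)=|H_1(M;\Z)|^{n^2}\cF(M)$, where the order of an infinite group is read as zero. This follows from a comparison theorem for an arbitrary simple Lie algebra, in which the exponent is the number of positive roots. Such a comparison was known in rank one and for integral homology spheres. An integrality theorem at roots of unity of composite order is deduced.
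\end{abstract}

\section{Introduction}

A quantum group at a root of unity gives rise to invariants of $3$-manifolds in two ways. Reshetikhin and Turaev \cite{RT} colour a surgery link with a finite sum of representations of non-zero quantum dimension. Hennings \cite{He} colours it with the integral of a finite dimensional Hopf algebra, which is sensitive to the non-semisimple part of the representation theory. Lyubashenko \cite{Ly} put the second construction in categorical form.

For quantum superalgebras, Zhang \cite{Zh2} carried out the first construction for $osp(1|2)$ at odd roots of unity. Blumen \cite{Bl} then treated $osp(1|2n)$ for all $n$. His main theorem produces an invariant $\cF$ from a quotient $\Uosp$ and modules labelled by an alcove $\Lambda_N^+$, when $q=\exp(2\pi i/N)$ and $N\equiv 2\pmod 4$. He showed that the construction fails when $4\mid N$, and left odd $N$ open.

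Quantum $osp(1|2n)$ at $q$ is closely related to quantum $so(2n+1)$ at $-q$ \cite{Zh1}, and Clark \cite{Cl} identified their coloured knot invariants. The semisimple theory of $so(2n+1)$, including its spin refinements, is well understood \cite{BB,Sa1,Sa2}. Non-semisimple theories for $osp(1|2)$ were constructed in \cite{CHRY} from the unrolled quantum supergroup.

Much less is known about how the two constructions are related. Write $h(M)$ for the order of $H_1(M;\Z)$, with $h(M)=0$ if this group is infinite. For $sl_2$, the Hennings invariant is $h(M)$ times the Reshetikhin--Turaev invariant. This was proved by Chen, Kuppum and Srinivasan \cite{CKS} at odd roots of unity and by Chen, Yu and Zhang \cite{CYZ} at even ones; the latter authors expected a similar relation in higher rank. Cheong, Doser, Gray and Sawin \cite{CDGS}, building on Habiro and L\^e \cite{HL}, proved that in higher rank the two invariants agree on integral homology spheres. They pointed out that the rank one proof needs full knowledge of the centre of the small quantum group, and that for other manifolds the relation might be complicated.

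We determine the relation in every rank and for every closed $3$-manifold. No description of the centre is needed.

\subsection{Summary of new results}

Let $N'$ be the order of $q^2$. The alcove $\Lambda_N^+$ is non-empty exactly when $N'\geq 2n+1$ if $N\equiv 2\pmod 4$, and when $N'\geq 2n-1$ otherwise.

\begin{theorem}\label{th:osp}
Let $n\geq1$ and $N\geq3$, and let $q$ be any primitive $N^{th}$ root of unity. Let $M$ range over closed, connected, oriented $3$-manifolds, equipped with a spin structure when $4\mid N$.
\begin{itemize}
\item[(i)] The integral of $\Uosp$ yields an invariant $\cH(M)$, with $\cH(S^3)=1$.
\item[(ii)] If $\Lambda_N^+\neq\emptyset$, the colour $\sum_{\lambda\in\Lambda_N^+}sdim_q(V_\lambda)V_\lambda$ yields an invariant $\cF(M)$, which is Blumen's when $N\equiv2\pmod4$, and
$$\cH(M)=h(M)^{n^2}\,\cF(M).$$
\item[(iii)] If $4\nmid N$, then $\cH(M)$ is an algebraic integer. If also $\Lambda_N^+\neq\emptyset$ and $h(M)$ is prime to $N'$, then $\cF(M)$ is an algebraic integer.
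\end{itemize}
\end{theorem}

The existence of $\cF$ amounts to transporting the known $so(2n+1)$ theory. The substance of the theorem is the formula in (ii), which rests on the next result. In it, $P$ and $Q$ are the weight and root lattices, and $\iota_g$ and $\Omega_g$ are the parts of degree $g\in P/Q$ of the integral and of the Reshetikhin--Turaev colour. They are defined in Section \ref{sec:qg}.

\begin{theorem}\label{th:main}
Let $\mathfrak g$ be a complex simple Lie algebra with set of positive roots $\Phi^+$. Fix a root of unity, of any order, for which the Weyl alcove is non-empty. There is a constant $\gamma\neq0$ such that, for every framed oriented link $L$ with $m$ components and linking matrix $B_L$, and for all $g_1,\dots,g_m\in P/Q$,
$$\langle L;\iota_{g_1},\dots,\iota_{g_m}\rangle=\gamma^m\det(B_L)^{|\Phi^+|}\,\langle L;\Omega_{g_1},\dots,\Omega_{g_m}\rangle .$$
\end{theorem}

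Sum over the classes in any lattice between $Q$ and $P$, and apply Lemma \ref{lem:norm}. It follows that the Hennings and Reshetikhin--Turaev invariants for that lattice exist simultaneously, and that the first is $h(M)^{|\Phi^+|}$ times the second.

Sections \ref{sec:not} and \ref{sec:qg} set up the objects we need, and Section \ref{sec:comp} proves Theorem \ref{th:main}. The main step is to apply a monoidal functor, defined by complexes of tilting modules, to a braided Hopf algebra containing all universal link invariants. The image splits into a semisimple part and an exterior algebra. Section \ref{sec:osp} proves parts (i) and (ii) of Theorem \ref{th:osp}. Section \ref{sec:side} proves part (iii) and answers two questions left open in \cite{Bl}. Two calculations are placed in appendices.

We do not evaluate $\cH$ when the alcove is empty, and we do not prove that $\cF(M)$ is integral for every $M$.

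\section{Notation and background}\label{sec:not}

This section recalls how link invariants give $3$-manifold invariants, and how a ribbon Hopf algebra gives link invariants.

\subsection{Links and surgery}

For a framed link $L\subset S^3$ with $m$ components, $M_L$ is the result of surgery, $B_L=(b_{ij})$ is the linking matrix, and $b_+$ is its number of positive eigenvalues. Thus $\det B_L=(-1)^{m-b_+}h(M_L)$. Let $O_p$ be the unknot with framing $p$, and $H_p$ the Hopf link with framings $p$ and $0$. Let $K$ be a link with even framings presenting the $K3$ surface; it has $m=22$ and $b_+=3$.

A \emph{Kirby function} is a complex valued invariant $I$ of unoriented framed links that is multiplicative under distant unions and unchanged by handle slides. Given non-zero constants $x_\pm$, put
$$[I](M_L)=I(L)\,x_+^{-b_+}x_-^{\,b_+-m}.$$
\begin{itemize}
\item[(K1)] Suppose that $I(H_1)\neq0$. A handle slide gives $I(H_1)=I(O_1)I(O_{-1})$. With $x_\pm=I(O_{\pm1})$, Kirby's theorem shows that $[I]$ is an invariant of $3$-manifolds.
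\item[(K2)] Suppose that $I(H_0)\neq0$. Links with even framings present all spin $3$-manifolds. Two of them present the same one if and only if they are related by handle slides and distant unions with $H_0$ and $K$; when the signatures agree, $K$ is not needed \cite[Theorem 1]{Sa1}. Hence $I(K)I(\overline K)=I(H_0)^{22}\neq0$, where $\overline K$ is the mirror image. Choose $x_\pm$ with $x_+x_-=I(H_0)$ and $x_+^3x_-^{19}=I(K)$. On links with even framings, $[I]$ is then an invariant of spin $3$-manifolds.
\end{itemize}

\begin{lemma}\label{lem:norm}
Let $I(L)=\gamma^m\det(B_L)^dI'(L)$ for Kirby functions $I,I'$, with $\gamma\neq0$ and $d\geq1$. Then (K1) or (K2) applies to $I$ if and only if it applies to $I'$, and $[I](M)=h(M)^d[I'](M)$.
\end{lemma}
\begin{proof}
If $(x_+,x_-)$ is an admissible pair for $I'$, then $(\gamma x_+,(-1)^d\gamma x_-)$ is one for $I$. We always match the choices in (K2) in this way. Now use the formula for $\det B_L$.
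\end{proof}

\subsection{Universal invariants}

Let $H$ be a finite dimensional unimodular ribbon Hopf algebra, and let $\theta\in H$ be the element by which a positive curl acts. We use Habiro's formalism \cite{Ha}. A bottom tangle $T$ with $m$ arcs has a universal invariant $J_T\in H^{\otimes m}$. For ad-invariant functionals $f_i$, the number
$$\langle L;f_1,\dots,f_m\rangle=(f_1\otimes\dots\otimes f_m)(J_T)$$
depends only on the closure $L$ of $T$. We write $\langle L;f\rangle$ when all $f_i$ equal $f$. Quantum traces give the usual coloured link invariants. A left integral $\iota$ is ad-invariant, and $\langle L;\iota\rangle$ is a Kirby function \cite{He,Ly}. We need the following facts from \cite{Ha}.
\begin{itemize}
\item[(H1)] With its adjoint action, $H$ is a Hopf algebra in the braided category of $H$-modules. The product is unchanged, and the transmuted coproduct and antipode are written $\uD$ and $\uS$. These three operations correspond to joining, doubling and reversing arcs. If $f$ is ad-invariant, then $(\id\otimes f)\uD=(\id\otimes f)\Delta$.
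\item[(H2)] Every bottom tangle is built from the unknotted arcs of framing $0,\pm1$ and the two clasps, by juxtaposition and by braiding and joining neighbouring arcs.
\item[(H3)] One has $\uS\theta=\theta$ and $\uD\theta=(\theta\otimes\theta)\bc$, where $\bc$ is a Hopf copairing: applying $\uD$ to either leg gives a product of two copies of $\bc$. Each clasp has invariant $(\uS^k\otimes\id)\bc$, with $(-1)^k$ its linking number.
\end{itemize}

\section{Quantum groups at roots of unity}\label{sec:qg}

We first describe the small quantum group and the tilting modules. We then construct the braided Hopf algebra $\sU$ and the functor $\Psi$ on which the comparison is based.

Let $\mathfrak g$ have simple roots $\alpha_i$, Weyl group $\cW$ and Weyl vector $\rho$. Choose an invariant form with rational values on $P$. Fix $a\in\mathbb Q$, write $v^x=\exp(2\pi iax)$, and let $\ell_\alpha$ be the order of $v^{(\alpha,\alpha)}$. Let $Q_\ell$ be the lattice spanned by the $\ell_\alpha\alpha$, and put $\cW_\ell=\cW\ltimes Q_\ell$ and $\varpi=\sum_{\alpha>0}(\ell_\alpha-1)\alpha$. Then
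\begin{equation}\label{eq:lattice}
Q_\ell=\{\nu\in Q\mid v^{2(\nu,P)}=1\},\qquad v^{(\varpi+2\rho,Q)}=1 .
\end{equation}
The first equality is seen by pairing with the fundamental weights. The second holds because $(\sum_{\alpha>0}\ell_\alpha\alpha,\alpha_i)=\ell_{\alpha_i}(\alpha_i,\alpha_i)$. The Weyl alcove is
$$\Lambda^+=\{\lambda\in P\mid 0<\langle\lambda+\rho,\alpha^\vee\rangle<\ell_\alpha\ \text{ for all }\alpha\in\Phi^+\}.$$
Call $\mu\in P$ \emph{regular} if $v^{2(\mu,\alpha)}\neq1$ for all roots $\alpha$. The regular weights form free $\cW_\ell$-orbits, with representatives $\Lambda^++\rho$.

\subsection{The ribbon Hopf algebra $u$}\label{sub:u}

This subsection applies when $\Lambda^+\neq\emptyset$, and also to all the parameters of type $B$ used in Section \ref{sec:osp}. The structural facts are standard; see \cite{Lu,Ly}, and \cite{Len} for small and even orders.

Let $\cR$ be the ribbon category of finite dimensional $P$-graded modules over Lusztig's divided power algebra. The element $K_\beta$ acts on the weight $\mu$ by $v^{(\beta,\mu)}$, and
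$$\Delta E_i=E_i\otimes K_{\alpha_i}+1\otimes E_i,\qquad \Delta F_i=F_i\otimes1+K_{\alpha_i}^{-1}\otimes F_i.$$
The pivotal element is $K_{2\rho}$. The twist acts on a module of highest weight $\mu$ by $\theta_\mu=v^{(\mu,\mu+2\rho)}$.

Fix a positive integer $r$ with $rP\subset2Q$ and $v^{r(P,P)}=1$. Let $u$ be the algebra of operators on $\cR$ generated by the $E_i$, the $F_i$ and the algebra $u^0$ of functions of the weight modulo $rP$. It is a finite dimensional unimodular ribbon Hopf algebra with triangular decomposition $u=u^-u^+u^0$. The halves $u^\pm$ are Nichols algebras, and
$$G(y):=\sum_\beta\dim u^+_\beta\,v^{2(\beta,y)}=\prod_{\alpha>0}\frac{1-v^{2\ell_\alpha(\alpha,y)}}{1-v^{2(\alpha,y)}}.$$
The $R$-matrix is $R=v^{H\otimes H}\widetilde R$. Here $v^{H\otimes H}$ acts on weights $\mu,\nu$ by $v^{(\mu,\nu)}$, and $\widetilde R\in u^+\otimes u^-$ is the canonical element. Let $E^{\max}\otimes F^{\max}$ be the term of $\widetilde R$ of top degree $\varpi$. For $x\in u$, let $x_{\max}\in u^0$ be the coefficient of $F^{\max}E^{\max}$. The coproduct formulae show that
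\begin{equation}\label{eq:integral}
\iota(x)=\avg_{\nu\in P/rP}v^{-(\varpi,\nu)}x_{\max}(\nu)
\end{equation}
is a left integral.

For $g\in P/Q$, let $1_g\in u^0$ be the characteristic function of $g$. It is central, and we put $\iota_g=\iota(1_g\,\cdot\,)$. The quotient $u_Q=1_Qu$ is the small quantum group for the root lattice. Its integral $\iota_Q$ is given by \eqref{eq:integral} with the average taken over $Q/rP$, and is a non-zero multiple of $\iota_0$.

Put $Q^\perp=\{\mu\in Q\mid v^{2(\mu,Q)}=1\}$. The map $\mu\mapsto\theta_\mu$ is a character of $Q^\perp$.

\begin{lemma}\label{lem:hopf}
If $\theta_\mu^p=1$ for all $\mu\in Q^\perp$, then $\langle H_p;\iota_Q\rangle=v^{-(\varpi,\varpi)}[Q:Q^\perp]^{-1}$. Otherwise $\langle H_p;\iota_Q\rangle=0$.
\end{lemma}
\begin{proof}
We have $\langle H_p;\iota_Q\rangle=\iota_Q(\theta^pz)$, where $z=(\id\otimes\iota_Q)(R_{21}R)$ is central. Only the top term of each $\widetilde R$ contributes to $z$. So $z=F^{\max}E^{\max}f$, where
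$$f(\mu)=\avg_{\nu\in Q/rP}v^{-(\varpi,\nu)+(\mu,\nu)+(\mu+\varpi,\nu-\varpi)}=v^{-(\varpi,\mu+\varpi)}1_{Q^\perp}(\mu).$$
Since $E_iz=zE_i=0$, multiplying $z$ by $\theta$ multiplies $f(\mu)$ by $\theta_\mu$. Also $v^{2(\varpi,\mu)}=1$ on $Q^\perp$. Hence $\iota_Q(\theta^pz)$ is $v^{-(\varpi,\varpi)}$ times the average of $\theta_\mu^p1_{Q^\perp}(\mu)$ over $Q/rP$.
\end{proof}

\subsection{Tilting modules}

From here to the end of Section \ref{sec:comp}, assume that $\Lambda^+\neq\emptyset$. Let $\cT\subset\cR$ be the category of tilting modules. The following facts hold at all orders \cite{AP,An,Sa2}.
\begin{itemize}
\item[(T1)] $\cR$ is a highest weight category, and $\cT$ is closed under tensor products and duals. Hence $K^b(\cT)\to D^b(\cR)$ is a braided monoidal equivalence \cite[\S1.5]{BBM}.
\item[(T2)] An indecomposable tilting module either has quantum dimension zero, or is a simple Weyl module $V_\lambda$, $\lambda\in\Lambda^+$, with real quantum dimension $d_\lambda\neq0$. Sums of modules of the first kind are called \emph{negligible}. The quotient $\cS$ of $\cT$ by the morphisms factoring through them is a ribbon fusion category.
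\item[(T3)] The Weyl character $\chi_\mu$ has class $\det(w)[V_\lambda]$ in the fusion ring of $\cS$ if $\mu+\rho=w(\lambda+\rho)$ with $w\in\cW_\ell$ and $\lambda\in\Lambda^+$. It has class zero if $\mu+\rho$ is not regular.
\end{itemize}

Let $\cN\subset\C[P]^{\cW}$ be the ideal spanned by the characters of negligible modules, and let $\delta$ be the Weyl denominator. By (T3), $\chi\in\cN$ if and only if $\chi\delta$ vanishes in $\C[P/Q_\ell]$. So $\cN$ is the vanishing ideal of the finitely many points of $\Hom(P/Q_\ell,\C^\times)$ at which $\delta\neq0$. For $\mu\in P$, write $\chi(v^{2\mu})$ for the value of $\chi$ at the point $\nu\mapsto v^{2(\mu,\nu)}$. We conclude that
\begin{equation}\label{eq:fusion}
\C[P]^{\cW}/\cN\text{ is semisimple, and evaluation at }v^{2\mu}\text{ kills }\cN\text{ if and only if $\mu$ is regular.}
\end{equation}

Put
$$\Omega_g=\sum_{\lambda\in\Lambda^+\cap g}d_\lambda V_\lambda,\qquad \Omega=\sum_g\Omega_g,\qquad D=\sum_{\lambda\in\Lambda^+}d_\lambda^2>0.$$
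We identify a linear combination of modules with its character or its quantum trace, as the context requires.

Let $\mathrm{sVec}$ be the category of finite dimensional super vector spaces. Compose $\cR\to D^b(\cR)\simeq K^b(\cT)\to K^b(\cS)$ with cohomology, retaining only the parity of the degree. As $\cS$ is semisimple, this gives a $\C$-linear braided monoidal functor
$$\Psi:\cR\longrightarrow\cS\boxtimes\mathrm{sVec}$$
that extends the quotient functor $\cT\to\cS$. This construction is not new; see \cite{Ar,Gr,BFRSW} for it and its variants. We use no exactness property of $\Psi$.

\subsection{A Hopf algebra in $\cR$}

A \emph{diagram} has two parts, which may be linked in any way. The first is an uncoloured tangle from Habiro's category acting on bottom tangles, with $k$ incoming and $m$ outgoing bands, whose strands may carry the elements $1_g$. The second is a ribbon graph from $Y$ to $Y'$ coloured by $\cR$. The universal invariant of a diagram is a linear map $u^{\otimes k}\otimes Y\to u^{\otimes m}\otimes Y'$.

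Let $\sU\subset u$ be the sum of the images of the maps $Y\to u$ given by diagrams with $k=0$, $m=1$ and $Y'$ trivial.

\begin{lemma}\label{lem:U}
With the transmuted operations, $\sU$ is a Hopf algebra in $\cR$. Every diagram defines a morphism $\sU^{\otimes k}\otimes Y\to\sU^{\otimes m}\otimes Y'$ in $\cR$. Quantum traces and $\iota$ restrict to morphisms $\sU\to\C$ in $\cR$.
\end{lemma}
\begin{proof}
Choose $Y_0\in\cR$ on which $u$ acts faithfully, and regard $u$ as a subspace of $\End(Y_0)=Y_0\otimes Y_0^*$. The invariant of a diagram is then the restriction of the morphism of $\cR$ obtained by colouring all uncoloured strands with $Y_0$. Thus $\sU$ is a submodule of $\End(Y_0)$. Its module structure is independent of $Y_0$, since the defining maps $Y\to\sU$ are jointly surjective morphisms for every choice.

Take a diagram with $k=0$. Colour all arcs but one with $Y_0$, and bend all coloured ends to the source. The resulting map has as its image the span of the tensor legs belonging to the remaining arc. So the original invariant takes values in $\sU^{\otimes m}\otimes Y'$. The same holds for $k>0$, as one sees by precomposing with the defining maps.

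By (H1), the composites of the product, $\uD$ and $\uS$ with the defining maps are again given by diagrams. So these operations preserve $\sU$ and are morphisms. The counit and the quantum traces are morphisms for the same reason.

By (H1), $\iota$ satisfies $(\id\otimes\iota)\uD=\iota(\cdot)1$. It therefore factors through the object of integrals of $\sU$. This is a quotient of $\sU$ in $\cR$, and it is invertible \cite{BKLT}. The only invertible object of $\cR$ is the trivial one, so $\iota|_{\sU}$ is a morphism.
\end{proof}

For $Y\in\cR$, let $C_Y\in\sU$ be the central element given by an arc with a meridian coloured by $Y$. It depends only on the character of $Y$. The map $\chi\mapsto C_\chi$ is an algebra homomorphism on $\C[P]^{\cW}$, and $C_\chi$ acts on a module of highest weight $\mu$ by $\chi(v^{2(\mu+\rho)})$.

\begin{lemma}\label{lem:slide}
After $\Psi$ is applied, the following hold.
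\begin{itemize}
\item[(i)] A diagram with an edge of negligible colour vanishes.
\item[(ii)] An edge coloured by a tilting module may be slid over a circle coloured by $\Omega$. In particular, such an edge may cross any arc that carries $C_\Omega$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let the colour be $T$. Pull a finger of the edge to the source. The morphism then factors through $\sU^{\otimes k}\otimes Y\otimes T\otimes T^*$, which $\Psi$ sends to zero.

(ii) The usual proof of the sliding property \cite[\S1.2]{BB} uses only isotopies and identities between coupons that hold in $\cS$. In $\cT$ these identities hold up to morphisms factoring through negligible modules, and by (i) those contribute nothing. Since $C_\Omega$ is central, the meridian can be moved to any point of its arc. Sliding an edge over it there changes a crossing of the edge with the arc.
\end{proof}

\section{Comparing the Hennings and Reshetikhin--Turaev evaluations}\label{sec:comp}

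The plan of this section is as follows. We construct a central idempotent, use it to split the Reshetikhin--Turaev evaluation off the Hennings evaluation, and compute what remains. The splitting is modelled on M\"uger's decomposition theorem \cite{Mu}.

\subsection{A central idempotent}

Let $Z\subset\sU$ be the algebra generated by the $C_\chi$ and the $1_g$. Elements of $Z[\theta]$ are morphisms $\C\to\sU$, so $\Psi$ defines an algebra homomorphism on $Z[\theta]$. Put
$$e=D^{-1}1_QC_\Omega\in Z.$$

\begin{lemma}\label{lem:centre}
\begin{itemize}
\item[(i)] If $y\in Z$ acts as zero on $V_\lambda$ for all $\lambda\in\Lambda^+$, then $\Psi(y)=0$.
\item[(ii)] The element $e$ acts on $V_\lambda$ as $\delta_{\lambda,0}$. Moreover $\Psi(e)$ is idempotent and $\Psi(e(\theta-1))$ is nilpotent.
\end{itemize}
\end{lemma}
\begin{proof}
The commutative algebra $Z[\theta]$ acts faithfully on $\cR$. So each of its characters is its action $\eta_\mu$ on a simple module of some highest weight $\mu$. The values of $\eta_\mu$ on $C_\chi$, $1_g$ and $\theta$ depend only on the $\cW_\ell$-orbit of $\mu+\rho$.

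By Lemma \ref{lem:slide}(i), $\Psi(C_\chi)=0$ for $\chi\in\cN$. By \eqref{eq:fusion}, every character of $\Psi(Z[\theta])$ or of $\Psi(Z)$ therefore comes from some $\eta_\lambda$ with $\lambda\in\Lambda^+$. The algebra $\Psi(Z)$ is a quotient of the tensor product of $\C[P]^{\cW}/\cN$ with the algebra of functions on $P/Q$, so it is semisimple. This proves (i).

In any ribbon fusion category, $\chi\Omega=\dim_q(\chi)\Omega$ in the fusion ring. Hence $\eta_\lambda(e)\neq0$ forces $\lambda\in Q$ and $\chi(v^{2(\lambda+\rho)})=\chi(v^{2\rho})$ for all $\chi\in\C[P]^{\cW}$. The two points are then $\cW$-conjugate, so $\lambda+\rho\in\cW\rho+Q_\ell$ by \eqref{eq:lattice}. Thus $\lambda=0$, and clearly $\eta_0(e)=1$. Part (i) now shows that $\Psi(e^2-e)=0$. Finally, every $\eta_\lambda$ kills $e(\theta-1)$, so its image under $\Psi$ is nilpotent.
\end{proof}

\subsection{Factorising the integral}

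Put $\iota^\circ=\iota(e\,\cdot\,)$.

\begin{proposition}\label{prop:split}
$\langle L;\iota_{g_1},\dots,\iota_{g_m}\rangle=\langle L;\Omega_{g_1},\dots,\Omega_{g_m}\rangle\,\langle L;\iota^\circ\rangle$.
\end{proposition}
\begin{proof}
A left integral satisfies $\sum x_{(1)}\iota(ex_{(2)})=\sum S(e_{(1)})\iota(e_{(2)}x)$. With (H1), this gives
$$(\Omega\otimes\iota^\circ)\uD(x)=\iota(yx),\qquad y=\sum\Omega(Se_{(1)})\,e_{(2)}.$$
The element $y$ is the sum over $\lambda\in\Lambda^+$ of $d_\lambda$ times the left partial quantum trace of $\Delta(e)$ over $V_\lambda^*$.

We claim that $y\in Z$. We have $\Delta(1_Q)=\sum_g1_{-g}\otimes1_g$. The partial trace of $\Delta(C_{V_\nu})$ is an arc with a meridian coloured by $V_\nu$, which itself has a meridian coloured by $V_\lambda^*$. By Schur's lemma this is a multiple of $C_{V_\nu}$, and the claim follows.

Let $y$ act on $V_\mu$, $\mu\in\Lambda^+$, by $y_\mu$. By Lemma \ref{lem:centre}(ii), the quantum trace of $e$ on a tilting module is the multiplicity of $V_0$ as a direct summand. Therefore
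$$y_\mu d_\mu=\sum_\lambda d_\lambda\tr_q\big(e\,|\,V_\lambda^*\otimes V_\mu\big)=d_\mu.$$
So $\Psi(y)=\Psi(1)$ by Lemma \ref{lem:centre}(i). Replace $x$ by $1_gx$ and use $(1\otimes1_Q)\Delta(1_g)=1_g\otimes1_Q$. We obtain the following equality of morphisms out of $\Psi(\sU)$:
$$\Psi\big((\Omega_g\otimes\iota^\circ)\uD\big)=\Psi(\iota_g).$$

The functor $\Psi$ preserves scalars. So the left hand side of the proposition is the value of two parallel copies of $L$, the first coloured by the $\Omega_{g_i}$ and the second by $\iota^\circ$. Every component of the second copy carries $C_\Omega$. By Lemma \ref{lem:slide}(ii), the first copy may cross the second freely, so the two copies can be separated.
\end{proof}

\subsection{The remaining factor}

\begin{proposition}\label{prop:det}
There are $\gamma\in\C$ and $d\geq0$ such that $\langle L;\iota^\circ\rangle=\gamma^m\det(B_L)^d$ for all $L$.
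\end{proposition}
\begin{proof}
Let $\pi$ be multiplication by the central idempotent $\Psi(e)$ on $\Psi(\sU)$, and let $\sA$ be its image.

\emph{Step 1: $\sA$ is a quotient Hopf algebra.} The element $\uD(C_\Omega)$ is a circle coloured by $\Omega$ around two arcs. If the first arc also carries $C_\Omega$, the circle can be pulled off it. Together with $(1_Q\otimes1)\Delta(1_Q)=1_Q\otimes1_Q$, this gives
$$\Psi\big((e\otimes1)\uD(e)\big)=\Psi(e\otimes e).$$
Also $\epsilon(e)=1$ and $\uS e=e$. So the Hopf operations descend along $\pi$. The displayed identity also gives
$$(\pi\otimes\iota^\circ)\uD=(\pi\otimes\iota)\uD\,\pi$$
on $\Psi(\sU)$. Hence $\iota^\circ$ descends to a left integral on $\sA$, possibly zero.

\emph{Step 2: $\sA$ is a Hopf superalgebra.} Let $Y$ be tilting. In the double braiding of $\sU$ with $Y$, followed by multiplication by $e$, the edge $Y$ encircles the two strands of a band. These strands belong to an arc carrying $C_\Omega$, so Lemma \ref{lem:slide}(ii) removes the linking. Hence $\sA$ has trivial double braiding with every object of $\cS\boxtimes\mathrm{sVec}$.

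The objects with this property form a symmetric fusion category. By Deligne's theorem \cite{De} it has a symmetric tensor functor to $\mathrm{sVec}$. Applying this functor, we regard $\sA$ as a finite dimensional Hopf superalgebra. We keep the symbols $\theta$, $\bc$ and $J_T$ for the images of these elements in the tensor powers of $\sA$, and write $\Delta$ and $S$ for its operations.

\emph{Step 3: the twist is a Gaussian.} By Lemma \ref{lem:centre}(ii), the central element $\theta\in\sA$ is unipotent. So is $\bc=(\theta^{-1}\otimes\theta^{-1})\Delta\theta$. By Lemma \ref{lem:unip}, the primitive elements of $\sA$ form an odd space $W$ generating an exterior algebra, and $\bc=\exp t$ with $t\in W\otimes W$. By (H3), the clasp of linking number $\pm1$ has invariant $\exp(\pm t)$.

Let $\mathsf m$ denote multiplication. Applying $\mathsf m(S\otimes\id)$ to $\Delta\theta=(\theta\otimes\theta)\bc$ gives $\theta^2=\exp(\mathsf m t)$. As $\theta$ is unipotent, $\theta=\exp\omega$ with $\omega=\frac12\mathsf mt\in\bigwedge^2W$. Taking logarithms in the formula for $\Delta\theta$ gives
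$$t=\Delta\omega-\omega\otimes1-1\otimes\omega.$$
Write $\omega=\sum_{k=1}^d\xi_k\eta_k$, with $\xi_1,\eta_1,\dots,\xi_d,\eta_d\in W$ linearly independent.

\emph{Step 4: evaluation.} Let a superscript $(i)$ indicate the $i^{th}$ tensor factor. For every bottom tangle $T$ with linking matrix $(b_{ij})$,
\begin{equation}\label{eq:gauss}
J_T=\exp\Big(\sum_{k=1}^d\sum_{i,j=1}^mb_{ij}\,\xi_k^{(i)}\eta_k^{(j)}\Big)\in\sA^{\otimes m}.
\end{equation}
Indeed, Step 3 proves this for the generators in (H2). It is preserved by juxtaposition. Braiding two arcs permutes the corresponding factors, since the braiding of $\sA$ is now symmetric. Joining two arcs multiplies the corresponding factors and adds the corresponding rows and columns of $(b_{ij})$.

The restriction of $\iota^\circ$ to the exterior algebra on the $\xi_k,\eta_k$ is a left integral. So it is a constant $\gamma$ times the coefficient of $\xi_1\eta_1\cdots\xi_d\eta_d$. For each $k$, the top coefficient of $\exp(\sum b_{ij}\xi_k^{(i)}\eta_k^{(j)})$ is $\det(b_{ij})$. The result follows from \eqref{eq:gauss}.
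\end{proof}

That an exterior algebra detects the order of $H_1$ was observed by Kerler \cite{Ke}.

\begin{proof}[Proof of Theorem \ref{th:main}]
By Propositions \ref{prop:split} and \ref{prop:det}, it remains to show that $\gamma\neq0$ and $d=|\Phi^+|$. Take $L=O_p$, with $p$ a positive multiple of $r$, and sum over $g\in P/Q$. Since $\theta_\lambda^p=1$ for all $\lambda\in P$, we get $\iota(\theta^p)=\gamma Dp^d$. By Lemma \ref{lem:twist}, $\iota(\theta^p)$ is a non-zero constant times $p^{|\Phi^+|}$.
\end{proof}

\section{Topological invariants of $3$-manifolds from $\Uosp$}\label{sec:osp}

We now identify $\Uosp$ with a twisted form of $u_Q$ in type $B$, and deduce parts (i) and (ii) of Theorem \ref{th:osp}.

Take $\mathfrak g=so(2n+1)$, with $(\epsilon_i,\epsilon_j)=\delta_{ij}$ and simple roots $\epsilon_i-\epsilon_{i+1}$ and $\epsilon_n$. Take $v=-q$. Then $Q=\Z^n$ and $|\Phi^+|=n^2$. We have $\ell_\alpha=N'$ for long roots, while for short roots $\ell_\alpha$ is the order $\overline N$ of $-q$. Comparing inequalities shows that Blumen's alcove is $\Lambda_N^+=\Lambda^+\cap Q$. It is non-empty if and only if $\Lambda^+$ is. Write $|\mu|=\sum_i\mu_i\bmod2$.

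The superalgebra $\Uosp$ has generators $e_i,f_i,k_i^{\pm1}$, of which $e_n$ and $f_n$ are odd. They satisfy the relations of $U_q(osp(1|2n))$, in particular
$$[e_i,f_j]=\delta_{ij}\frac{k_i-k_i^{-1}}{q-q^{-1}},\qquad \Delta e_i=e_i\otimes k_i+1\otimes e_i,\qquad\Delta f_i=f_i\otimes1+k_i^{-1}\otimes f_i.$$
In addition $k_i^N=1$, the $N'$-th powers of the even root vectors vanish, and the $\overline N$-th powers of the odd root vectors vanish \cite{Bl}. We take the algebra in the form having the PBW basis, so that its nilpotent halves are Nichols algebras. For $N\in\{4,6\}$ and $n\geq2$ this means including the additional relations listed in \cite[\S4.2]{AA}; the alcove is empty in those cases. Its pivotal element is $k_{2\rho}$. By its Hennings evaluation we mean that of its bosonisation, whose modules are the $\Z_2$-graded modules.

The next proposition is a finite dimensional version of the correspondence in \cite{Zh1,Cl}.

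\begin{proposition}\label{prop:twist}
There is a ribbon functor, preserving weight spaces, from the modules in $\cR$ with weights in $Q$ to $\Z_2$-graded $\Uosp$-modules. For a suitable scaling of its integral, the Hennings evaluation of $\Uosp$ is $\langle L;\iota_Q\rangle$.
\end{proposition}
\begin{proof}
The bicharacter $\sigma(\mu,\nu)=(-1)^{\sum_{i<j}\mu_i\nu_j}$ defines a Drinfeld twist of $u_Q$. It satisfies
$$\sigma(\mu,\nu)\sigma(\nu,\mu)(-q)^{(\mu,\nu)}=(-1)^{|\mu||\nu|}q^{(\mu,\nu)}.$$
Define functions of the weight by $s_i=\sigma(\alpha_i,\cdot)$, $t_i=\sigma(\cdot,\alpha_i)$ and $\Pi=(-1)^{|\cdot|}$. Put
$$\bE_i=E_it_i,\qquad\bF_i=F_is_i,\qquad\bK_i=K_{\alpha_i}s_it_i.$$
Conjugation by $\sigma$ sends $E_i\otimes1$ to $E_i\otimes s_i$ and $1\otimes E_i$ to $t_i\otimes E_i$, and acts likewise on the $F_i$. So the twisted coproduct is
$$\bE_i\mapsto\bE_i\otimes\bK_i+1\otimes\bE_i,\qquad\bF_i\mapsto\bF_i\otimes1+\bK_i^{-1}\otimes\bF_i.$$
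Moreover $[\bE_i,\bF_j]=\sigma(\alpha_j,\alpha_i)[E_i,F_j]t_is_j$. This vanishes for $i\neq j$, and is a non-zero multiple of $\bK_i-\bK_i^{-1}$ for $i=j$. Twisting carries Nichols algebras to Nichols algebras.

Set $e_i=\bE_i\Pi^{|\alpha_i|}$ and $k_i=\bK_i\Pi^{|\alpha_i|}$, and let $f_i$ be a suitable multiple of $\bF_i$. Then $k_i$ acts on the weight $\mu$ by $q^{(\alpha_i,\mu)}$. The formulae above are the relations and coproduct of the bosonisation of $\Uosp$, with parity operator $\Pi$. The twisted $R$-matrix is $(-1)^{|\mu||\nu|}q^{(\mu,\nu)}$ times the canonical element, which is the bosonised $R$-matrix. The pivotal element is unchanged by the twist. It equals $\Pi k_{2\rho}$, because the coordinates of $2\rho$ are odd. This gives the functor.

The $\bE_i,\bF_i,\bK_i$ and $\Pi$ generate a ribbon Hopf subalgebra $u'$ of the twisted algebra. The integral is non-zero on $u'$, by the analogue of \eqref{eq:integral} with the $\bK_i$ in place of the $K_{\alpha_i}$. So $u'$ and the twisted algebra have the same Hennings evaluation. Up to the scaling of the integral, this evaluation depends only on the ribbon category of modules \cite{Ly}, so it is unchanged by the twist.

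For odd $N$, the algebra $u'$ is the bosonisation of $\Uosp$. For even $N$, the operator $\Pi$ is a product of the $k_i$, and the category of all $\Z_2$-graded modules is $(u'\text{-mod})\boxtimes\mathrm{sVec}$. The second factor contributes only a constant for each link component.
\end{proof}

For $\lambda\in\Lambda_N^+$, we write $V_\lambda$ also for the resulting $\Uosp$-module, so that $sdim_q(V_\lambda)=d_\lambda$. These are Blumen's modules whenever his are defined. Indeed, he defines $V_\lambda$ inside a tensor power of the vector representation by an idempotent that is a polynomial in braidings and is specialised from generic $q$. Its image is thus an object of $\cR$ with character $\chi_\lambda$, and any such object is the simple module $V_\lambda$.

\begin{proof}[Proof of Theorem \ref{th:osp}(i) and (ii)]
Here $Q^\perp=N'Q$. Each term $\mu_i(\mu_i+2\rho_i)$ of the exponent of $\theta_\mu$ is even. If $4\nmid N$, then $N'$ is odd, so for $\mu\in Q^\perp$ each term is divisible by $2N'$ and $\theta_\mu=1$. By Lemma \ref{lem:hopf}, (K1) applies to $\langle L;\iota_Q\rangle$ when $4\nmid N$, and (K2) applies for every $N$. We define $\cH$ by (K1) if $4\nmid N$ and by (K2) if $4\mid N$. By Proposition \ref{prop:twist}, this proves (i).

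Suppose that $\Lambda_N^+\neq\emptyset$. The $V_\lambda$ with $\lambda\in\Lambda_N^+$ are the simple objects of a ribbon fusion subcategory of $\cS$. So $\Sigma(L)=\langle L;\Omega_0\rangle$ is a Kirby function. By Proposition \ref{prop:twist} it is the evaluation of the colour in (ii). Theorem \ref{th:main} gives
$$\langle L;\iota_Q\rangle=\gamma_1^m\det(B_L)^{n^2}\Sigma(L),\qquad\gamma_1\neq0.$$
By Lemma \ref{lem:norm}, $\cF=[\Sigma]$ is defined and $\cH=h^{n^2}\cF$.

Blumen rescales $\Omega_0$ so that $O_1$ has value $1$. He then divides by the value of $O_{-1}$, raised to the number $m-b_+$ of non-positive eigenvalues. This is exactly $[\Sigma]$.
\end{proof}

If $4\mid N$, then $\theta_{N'\epsilon_1}=-1$, and Lemma \ref{lem:hopf} gives $\langle H_1;\iota_Q\rangle=0$. So the normalisation (K1) is impossible at these orders, for $\cH$ as well as for $\cF$.

\section{Some side results}\label{sec:side}

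We first prove the integrality statement, and then return to two questions raised in \cite{Bl}.

\subsection{Integrality}

Reshetikhin--Turaev invariants are known to be integral at large prime orders \cite{Le}, for integral homology spheres \cite{HL}, and in rank one \cite{BCL}. The idea of deducing integrality from a comparison with the Hennings invariant is due to Chen, Yu and Zhang \cite{CYZ}. Chen and Kerler \cite{CK} studied the integrality of Hennings invariants of Drinfeld doubles.

\begin{proof}[Proof of Theorem \ref{th:osp}(iii)]
Let $\cO$ be the ring of algebraic integers. Let $u^+_{\cO}$ be the intersection of $u^+$ with Lusztig's $\cO$-form; it is spanned by the divided power PBW monomials with exponents less than $\ell_\alpha$. Let $u^-_{\cO}$ be the lattice dual to it with respect to $\widetilde R$. The span $u_{\cO}=u^-_{\cO}u^+_{\cO}\,\cO[K_{\alpha_i}^{\pm1}]$ is a quotient of the Drinfeld double of an integral Borel subalgebra. So it is closed under products and antipodes, and $\widetilde R\in u_{\cO}\otimes u_{\cO}$.

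In $J_T$, move all the factors $v^{\pm H\otimes H}$ to the right. This creates only elements $K_\beta$ with $\beta\in Q$, and powers of $v$. By \eqref{eq:integral}, $\langle L;\iota_Q\rangle$ is therefore an $\cO$-linear combination of averages of the form
$$\avg_{\nu_1,\dots,\nu_m\in Q/rP}v^{\sum b_{ij}(\nu_i,\nu_j)+\sum(\beta_i,\nu_i)},\qquad\beta_i\in Q.$$
As $4\nmid N$, we have $v=\pm\zeta$ with $\zeta$ of odd order $N'$. The sign contributes a character of the $\nu_i$ modulo $2$, whose average is $0$ or $1$. What is left is the average of a quadratic phase over $(\Z/N')^{nm}$. This is either zero or a root of unity times $\sqrt{k/N'^{\,nm}}$, for a positive integer $k$. Hence
$$I(L):=N'^{\,nm/2}\langle L;\iota_Q\rangle\in\cO.$$
By Lemma \ref{lem:hopf}, $I(O_1)I(O_{-1})=v^{-(\varpi,\varpi)}$. So both factors are units, and $\cH=[I]$ takes values in $\cO$.

Now let $M=M_L$, with $\det B_L$ prime to $N'$. For a diagonal integer matrix $C$, let $L_C$ be $L$ with its framings changed by $N'C$. Since $\theta_\lambda^{N'}=1$ for $\lambda\in Q$, we have $\Sigma(L_C)=\Sigma(L)$. The ratio $\Sigma(O_1)/\Sigma(O_{-1})=\pm I(O_1)/I(O_{-1})$ is a unit. Part (ii), applied to $M_{L_C}$, thus gives
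$$\det(B_L+N'C)^{n^2}\,\cF(M)\in\cO\qquad\text{for all }C.$$
No prime dividing $N'$ divides these determinants. Modulo any other prime, the determinant is a non-zero polynomial of degree at most one in each entry of $C$, so it is non-zero for some $C$. The determinants therefore have greatest common divisor $1$, and $\cF(M)\in\cO$.
\end{proof}

\subsection{The modules and the $S$-matrix}

Blumen conjectured that his modules are irreducible, and left the invertibility of the $S$-matrix open. For weights in $\Lambda_N^+$, Proposition \ref{prop:twist} reduces both questions to standard arguments for $so(2n+1)$; compare \cite{BB,Sa2}.

\begin{proposition}
Suppose that $\Lambda_N^+\neq\emptyset$. The $\Uosp$-modules $V_\lambda$, $\lambda\in\Lambda_N^+$, are irreducible. Their $S$-matrix is invertible if and only if $N\equiv2\pmod4$ or $N'=2n-1$.
\end{proposition}
\begin{proof}
Every weight $\mu$ of $V_\lambda$ satisfies $|\langle\mu,\alpha_i^\vee\rangle|<\ell_{\alpha_i}$. So the divided powers of order at least $\ell_{\alpha_i}$ act as zero. It follows that the joint kernel of the $e_i$ is the highest weight line, and that this line generates $V_\lambda$ under the $f_i$. Every non-zero submodule meets that kernel, which proves irreducibility.

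After division by $d_\lambda$, the row $\lambda$ of the $S$-matrix is the character of the fusion ring induced by evaluation of $\C[Q]^{\cW}$ at $v^{2(\lambda+\rho)}$. So the matrix is invertible if and only if the weights $\lambda+\rho$ lie in distinct orbits of $\cW\ltimes N'Q$. If $N\equiv2\pmod4$, this group is $\cW_\ell$, and they do. Otherwise it contains the symmetry $\lambda_1\mapsto N'-2n+1-\lambda_1$ of the alcove. This moves $0$ unless $N'=2n-1$, in which case $\Lambda_N^+=\{0\}$.
\end{proof}

\appendix

\section{Unipotent copairings}

This appendix proves the lemma used in Step 3 of Proposition \ref{prop:det}. It is an elementary relative of the results of Etingof and Gelaki \cite{EG} on braidings with unipotent square.

\begin{lemma}\label{lem:unip}
Let $A$ be a finite dimensional complex Hopf superalgebra. Let $\bc\in A\otimes A$ be even and unipotent, with $(\epsilon\otimes\id)\bc=(\id\otimes\epsilon)\bc=1$. Suppose that $(\Delta\otimes\id)\bc$ is the product of $\bc_{13}$ and $\bc_{23}$, and that $(\id\otimes\Delta)\bc$ is the product of $\bc_{12}$ and $\bc_{13}$, each in some order. Then the space $W$ of primitive elements of $A$ is odd and generates an exterior algebra, and $\log\bc\in W\otimes W$.
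\end{lemma}
\begin{proof}
The powers of a non-zero even primitive element are linearly independent. So in any finite dimensional Hopf superalgebra the primitive elements are odd. They anticommute, since their brackets are even and primitive. The resulting Hopf map from the exterior algebra is injective on primitive elements, and hence injective.

Let $A_1$ and $A_2$ be the spans of the first and second legs of $\bc$. They are Hopf subalgebras, and $\bc$ identifies each with the dual of the other, up to reversing a product or coproduct. Let $k=\dim A_1$. Let $\tau$ be the ordinary trace of the left regular representation of $A_1$; it vanishes on odd elements. Since $A_1\otimes A_1$ is a free $A_1$-module of rank $k$, we have $(\tau\otimes\tau)\Delta=k\tau$. Therefore
$$p=k^{-1}(\tau\otimes\id)\bc$$
is idempotent. The ordinary trace of left multiplication by $p$ on $A$ is $k^{-1}$ times the trace of $\bc$ on $A_1\otimes A$. As $\bc$ is unipotent, this equals $\dim A$. So $p=1$, which means that $\tau=k\epsilon$.

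Thus all powers of every element of the augmentation ideal $\mathfrak m\subset A_1$ have trace zero, and $\mathfrak m$ is nilpotent. The associated graded Hopf superalgebra of $A_1$ is generated by the primitive space $\mathfrak m/\mathfrak m^2$. By the first paragraph it is an exterior algebra, so $k=2^j$ with $j=\dim\mathfrak m/\mathfrak m^2$.

By duality, $A_2$ has a $j$-dimensional space of primitive elements. These generate an exterior algebra of dimension $2^j=\dim A_2$. So $A_2$ is this exterior algebra, and by duality $A_1$ is an exterior algebra too. Both are supercommutative, so taking logarithms of the two coproduct identities shows that $\log\bc$ is primitive in each leg.
\end{proof}

\section{Integrals of powers of the twist}

This appendix supplies the calculation that fixes the exponent in Theorem \ref{th:main}. The method of passing to generic complex weights comes from the theory of unrolled quantum groups; compare \cite{CGP}.

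\begin{lemma}\label{lem:twist}
Suppose that $\Lambda^+\neq\emptyset$. There is $\gamma'\neq0$ such that $\iota(\theta^p)=\gamma'p^{|\Phi^+|}$ for all positive multiples $p$ of $r$.
\end{lemma}
\begin{proof}
Take $x\in P\otimes\C$ with $v^{2\ell_\alpha(\alpha,x)}\neq1$ for all roots $\alpha$. Let $u_x=\bigoplus_{\nu\in x+P}u^-u^+1_\nu$ be the algebra with the same relations as $u$, but with weights in $x+P$.

The functional $\mathsf t(y)=\sum_\nu y_{\max}(\nu)$ is a trace on $u_x$. Indeed, by the triangular decomposition this is equivalent to the identities $E_ib=bE_i$ for $b\in u^+_{\varpi-\alpha_i}$, together with their analogues for the $F_i$. These identities do not involve the weights. They hold because $\iota(K_{2\rho}^{-1}\,\cdot\,)$ is a trace on $u$, as one sees from \eqref{eq:lattice} and \eqref{eq:integral}.

For $\mu\in x+P$, let $Z_\mu$ be the Verma module of $u_x$ with highest weight $\mu$; it is free of rank one over $u^-$. Let $s(\mu)$ be the scalar by which $E^{\max}F^{\max}$ acts on its highest weight vector. The Shapovalov determinant formula of Heckenberger and Yamane \cite{HY}, taken in top degree, states that $s(\mu)$ is a non-zero constant times
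$$\prod_{\alpha>0}\ \prod_{k=1}^{\ell_\alpha-1}\big(v^{(\mu+2\rho,\alpha)}-v^{k(\alpha,\alpha)-(\mu,\alpha)}\big).$$
Equivalently, $s(\mu)=\kappa\,v^{-(\varpi,\mu)}G(\mu+\rho)$ with $\kappa\neq0$. This is non-zero by the choice of $x$.

Every non-zero submodule of $Z_\mu$ contains the lowest weight vector, so $Z_\mu$ is simple. Hence the map $u_x1_\nu\to\bigoplus_\mu\End(Z_\mu)1_\nu$ is onto. Both sides have dimension $(\dim u^+)^2$, so $u_x=\bigoplus_\mu\End(Z_\mu)$. The trace $\mathsf t$ is therefore a combination of the matrix traces. The element $E^{\max}F^{\max}1_\mu$ acts non-trivially only on $Z_\mu$, and $\mathsf t$ takes the value $1$ on it. Thus
$$\mathsf t=\sum_{\mu\in x+P}s(\mu)^{-1}\tr_{Z_\mu}.$$

The formula for $\theta^p$ in terms of $R$ is $v^{p(H,H)}$ times an element of $u^-u^+\C[K_{\alpha_i}^{\pm1}]$. It makes sense for complex weights, where it is still central and acts on $Z_\mu$ by $\theta_\mu^p$. Its coefficient $(\theta^p)_{\max}$ is an entire function of the weight. For $\nu\in P$, applying $\mathsf t$ to $\theta^p1_{\nu+x}$ gives
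$$(\theta^p)_{\max}(\nu+x)=\sum_\beta\dim u_\beta^+\,\frac{\theta^p_{\nu+\beta+x}}{s(\nu+\beta+x)}.$$
As $r\mid p$, we have $\theta^p_{\nu+\beta+x}=v^{2p(\beta,x)}v^{p(x,x+2\nu+2\rho)}$. By \eqref{eq:lattice}, $v^{(\varpi,\beta)}=v^{-2(\rho,\beta)}$. Discarding factors that are independent of $\beta$ and tend to $1$, we obtain
$$v^{-(\varpi,\nu)}(\theta^p)_{\max}(\nu)=\kappa^{-1}\lim_{x\to0}\sum_\beta\dim u_\beta^+\,\frac{v^{2(\beta,px-\rho)}}{G(\nu+\beta+\rho+x)}.$$
Average over $\nu\in P/rP$, and substitute $\mu=\nu+\beta+\rho$ in each term. The product formula for $G$ then gives
\begin{align*}
\iota(\theta^p)&=\kappa^{-1}\lim_{x\to0}G(px-\rho)\avg_{\mu\in P/rP}G(\mu+x)^{-1}\\
&=\kappa^{-1}\,p^{|\Phi^+|}\prod_{\alpha>0}\big(1-v^{-2(\alpha,\rho)}\big)^{-1}\avg_{\mu\in P/rP}\ \prod_{\alpha>0}\big(1-v^{2(\alpha,\mu)}\big).
\end{align*}
Here each root contributes the limit $p$ of $(1-v^{2p\ell_\alpha(\alpha,x)})/(1-v^{2\ell_\alpha(\alpha,x)})$, and the first product is finite because $\rho$ is regular.

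By Weyl's denominator formula and \eqref{eq:lattice}, the last average is the sum of $\det(w)$ over those $w\in\cW$ with $\rho-w\rho\in Q_\ell$. As $\rho$ is regular, only $w=1$ occurs, and the average is $1$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{An} H. H. Andersen, The strong linkage principle for quantum groups at roots of 1, \emph{J. Algebra} 260 (2003), 2--15.
\bibitem{AP} H. H. Andersen and J. Paradowski, Fusion categories arising from semisimple Lie algebras, \emph{Comm. Math. Phys.} 169 (1995), 563--588.
\bibitem{AA} N. Andruskiewitsch and I. Angiono, On finite dimensional Nichols algebras of diagonal type, arXiv:1707.08387.
\bibitem{Ar} J. C. Arias, Derived counterparts of fusion categories of quantum groups, arXiv:1711.03222.
\bibitem{BFRSW} J. Baine, T. Fell, A. Romanov, A. Sherman and G. Williamson, A remarkable functor on $G$-modules, arXiv:2505.07144.
\bibitem{BBM} A. Beilinson, R. Bezrukavnikov and I. Mirkovi\'c, Tilting exercises, \emph{Mosc. Math. J.} 4 (2004), 547--557.
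\bibitem{BB} A. Beliakova and C. Blanchet, Modular categories of types B, C and D, \emph{Comment. Math. Helv.} 76 (2001), 467--500.
\bibitem{BCL} A. Beliakova, Q. Chen and T. T. Q. L\^e, On the integrality of the Witten--Reshetikhin--Turaev 3-manifold invariants, \emph{Quantum Topol.} 5 (2014), 99--141.
\bibitem{BKLT} Y. Bespalov, T. Kerler, V. Lyubashenko and V. Turaev, Integrals for braided Hopf algebras, \emph{J. Pure Appl. Algebra} 148 (2000), 113--164.
\bibitem{Bl} S. C. Blumen, \emph{Quantum Superalgebras at Roots of Unity and Topological Invariants of Three-manifolds}, Ph.D. thesis, University of Sydney, 2005, arXiv:math/0601170.
\bibitem{CK} Q. Chen and T. Kerler, Integrality and gauge dependence of Hennings TQFTs, \emph{J. Pure Appl. Algebra} 221 (2017).
\bibitem{CKS} Q. Chen, S. Kuppum and P. Srinivasan, On the relation between the WRT invariant and the Hennings invariant, arXiv:0709.2318.
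\bibitem{CYZ} Q. Chen, C.-C. Yu and Y. Zhang, Quantum invariants of 3-manifolds associated to restricted quantum groups, arXiv:1002.3835.
\bibitem{CDGS} W. Cheong, A. Doser, M. Gray and S. F. Sawin, Relationship of the Hennings and Chern--Simons invariants for higher rank quantum groups, arXiv:1701.01423.
\bibitem{Cl} S. Clark, Quantum $osp(1|2n)$ knot invariants are the same as quantum $so(2n+1)$ knot invariants, arXiv:1509.03533.
\bibitem{CGP} F. Costantino, N. Geer and B. Patureau-Mirand, Relations between Witten--Reshetikhin--Turaev and nonsemisimple $sl(2)$ 3-manifold invariants, \emph{Algebr. Geom. Topol.} 15 (2015), 1363--1386.
\bibitem{CHRY} F. Costantino, M. Harper, A. Robertson and M. B. Young, Non-semisimple topological field theory and $\widehat Z$-invariants from $osp(1|2)$, arXiv:2407.12181.
\bibitem{De} P. Deligne, Cat\'egories tensorielles, \emph{Mosc. Math. J.} 2 (2002), 227--248.
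\bibitem{EG} P. Etingof and S. Gelaki, Quasisymmetric and unipotent tensor categories, \emph{Math. Res. Lett.} 15 (2008), 857--866.
\bibitem{Gr} J. Gruber, Linkage and translation for tensor products of representations of simple algebraic groups and quantum groups, arXiv:2304.07796.
\bibitem{Ha} K. Habiro, Bottom tangles and universal invariants, \emph{Algebr. Geom. Topol.} 6 (2006), 1113--1214.
\bibitem{HL} K. Habiro and T. T. Q. L\^e, Unified quantum invariants for integral homology spheres associated with simple Lie algebras, \emph{Geom. Topol.} 20 (2016), 2687--2835.
\bibitem{HY} I. Heckenberger and H. Yamane, Drinfel'd doubles and Shapovalov determinants, arXiv:0810.1621.
\bibitem{He} M. Hennings, Invariants of links and 3-manifolds obtained from Hopf algebras, \emph{J. London Math. Soc.} 54 (1996), 594--624.
\bibitem{Ke} T. Kerler, Homology TQFT's and the Alexander--Reidemeister invariant of 3-manifolds via Hopf algebras and skein theory, \emph{Canad. J. Math.} 55 (2003), 766--821.
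\bibitem{Le} T. T. Q. L\^e, Quantum invariants of 3-manifolds: integrality, splitting, and perturbative expansion, \emph{Topology Appl.} 127 (2003), 125--152.
\bibitem{Len} S. Lentner, A Frobenius homomorphism for Lusztig's quantum groups for arbitrary roots of unity, \emph{Commun. Contemp. Math.} 18 (2016).
\bibitem{Lu} G. Lusztig, \emph{Introduction to Quantum Groups}, Birkh\"auser, 1993.
\bibitem{Ly} V. Lyubashenko, Invariants of 3-manifolds and projective representations of mapping class groups via quantum groups at roots of unity, \emph{Comm. Math. Phys.} 172 (1995), 467--516.
\bibitem{Mu} M. M\"uger, On the structure of modular categories, \emph{Proc. London Math. Soc.} 87 (2003), 291--308.
\bibitem{RT} N. Reshetikhin and V. G. Turaev, Invariants of 3-manifolds via link polynomials and quantum groups, \emph{Invent. Math.} 103 (1991), 547--597.
\bibitem{Sa1} S. F. Sawin, Invariants of spin three-manifolds from Chern--Simons theory and finite-dimensional Hopf algebras, arXiv:math/9910106.
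\bibitem{Sa2} S. F. Sawin, Quantum groups at roots of unity and modularity, arXiv:math/0308281.
\bibitem{Zh1} R. B. Zhang, Finite-dimensional representations of $U_q(osp(1/2n))$ and its connection with quantum $so(2n+1)$, \emph{Lett. Math. Phys.} 25 (1992), 317--325.
\bibitem{Zh2} R. B. Zhang, Three-manifold invariants arising from $U_q(osp(1|2))$, \emph{Modern Phys. Lett. A} 9 (1994).
\end{thebibliography}

\end{document}
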